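\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[A Short Proof of the Approximate Inverse Spectral Theorem]{A Short Proof of the Approximate Inverse Spectral Theorem in Constant Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mukherjee proved that, in each dimension $d\ge2$, every finite increasing list of positive numbers is approximated by the first non-zero Laplace eigenvalues of a closed manifold of constant negative curvature. We give a short proof that treats all dimensions at once. Our manifolds are finite covers, modelled on a star with a heavy centre, of a single base manifold. All edges of the star are represented by isometric corridors, so their conductance disappears on rescaling and never has to be computed. The target list enters only through the volumes at the vertices. Apart from min-max, the analysis consists of one oscillation estimate for eigenfunctions. The argument uses no expanders, homogenization, cut systems, collar degeneration or inverse spectral theory of graphs.
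\end{abstract}

\maketitle

\section{Introduction}

Colin de Verdi\`ere \cite{CdV1987} showed that any finite strictly increasing list of positive numbers begins the non-zero Laplace spectrum of some metric on a given closed connected manifold of dimension at least two. Metrics of constant negative curvature leave far less room. In dimension $d\ge3$, Mostow rigidity allows only rescaling once the manifold is fixed, so the topology has to depend on the list. Mukherjee recently proved that this freedom is enough for approximation.

\begin{theorem}[Mukherjee {\cite[Theorem~1.1]{Mukherjee}}]
\label{thm:main}
Let $d\ge2$, let $0=\lambda_0^*<\lambda_1^*<\dots<\lambda_n^*$, and let $\varepsilon>0$. There is a closed connected Riemannian $d$-manifold $(M,g)$ of constant sectional curvature $\kappa<0$ with
\begin{equation}
\label{eq:goal}
|\lambda_k(M,g)-\lambda_k^*|<\varepsilon\qquad(k=0,\dots,n).
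\end{equation}
Moreover, there is $\Lambda_d>0$ such that $\lambda_1\le\Lambda_d|\kappa|$ on every closed $d$-manifold of constant curvature $\kappa<0$. Hence $\liminf|\kappa|\ge\lambda_1^*/\Lambda_d$ along any approximating sequence with $\varepsilon\to0$, and no such sequence has $\kappa\equiv-1$ if $\lambda_1^*>\Lambda_d$.
\end{theorem}

The purpose of this paper is to give a simpler proof. We deduce \eqref{eq:goal} from the following statement, in which curvature plays no part.

\begin{theorem}[Approximation by covers of one manifold]
\label{thm:covers}
Let $B$ be a closed connected Riemannian manifold whose fundamental group surjects onto the free group $F_2$. Let $0=\lambda_0^*<\lambda_1^*\le\dots\le\lambda_n^*$ and $\varepsilon>0$. Then \eqref{eq:goal} holds for some connected finite cover $M$ of $B$ and some constant multiple $g$ of the lifted metric.
\end{theorem}

\begin{remark}[Topology]
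In each dimension one base manifold serves for all lists, whereas the base in \cite{Mukherjee} depends on $n$. On the other hand, remarks in \cite{Mukherjee} record that the surfaces constructed there have genus depending only on $n$, and that for $d\ge3$ the covers have degree $O(\varepsilon^{-6})$. These bounds are not part of Theorem~\ref{thm:main}, and we do not recover them.
\end{remark}

\emph{Notation.} Eigenvalues are listed with multiplicity, starting from $\lambda_0=0$. Lengthening the list if necessary, we assume $n\ge1$.

\subsection*{Strategy and relation to prior work}

The only earlier proof we know is that of \cite{Mukherjee}. It first realizes the list on a weighted complete graph, by a theorem of Colin de Verdi\`ere \cite{CdV1988}. For $d=2$ it then applies Burger's theorem on pinched surfaces \cite{Burger1990}. For $d\ge3$ it uses Lubotzky's theorem \cite{Lubotzky1996} to pull back covers of a bouquet of circles, with a heavy cluster for each vertex and a long corridor for each edge, and compares spectra by min-max. We take this covering framework, including the shape of the corridors and the test functions for the upper bound, from \cite{Mukherjee}. Three changes remove most of the work.

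\begin{enumerate}
\item \emph{We prescribe masses instead of conductances.} On a star with equal edges and a heavy centre, the non-zero eigenvalues are nearly the reciprocals of the masses of the leaves. This replaces the discrete inverse theorem. It also lets all corridors be isometric, so that their conductance is a common factor. The cell problem, harmonic coordinates and boundary-layer corrections that compute it in \cite{Mukherjee} are then unnecessary.
\item \emph{We estimate only eigenfunctions, and do so pointwise.} One inequality, Lemma~\ref{lem:osc}, replaces the cluster Poincar\'e inequality, the trace estimates, the corridor mass estimate and the bound on parasitic eigenvalues. It requires only that the diameter of a cluster be small compared with the length of a corridor. Rectangular grids therefore serve in place of expanders.
\item \emph{We never cut the base manifold.} With no traces to take, we can work with preimages of open subsets of a graph. No system of connected hypersurfaces has to be found, and two generators suffice for every $n$.
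\end{enumerate}

Several of these ingredients have antecedents elsewhere.
\begin{itemize}
\item The leaves of the star act as Helmholtz resonators, each contributing an eigenvalue of the form conductance over volume. This principle is classical. Cardone and Khrabustovskyi \cite{CK} use it to prescribe eigenvalues of Euclidean domains, and survey its history.
\item Lemma~\ref{lem:osc} is a manifold version of the fact that effective resistance in a graph is at most distance, and we claim no novelty for it. Lipnowski and Stern \cite[Lemma~A.1]{LS} similarly integrate a gradient bound along a path to estimate $\lambda_1$ from below.
\item Arzhantseva and Guentner \cite{AG}, among others, use a surjection onto $F_2$ to build covers with small eigenvalues. Our comparison of distances in Lemma~\ref{lem:pullback} is the usual Milnor--\v{S}varc argument.
\end{itemize}
Beyond textbook material, the proof quotes only Lubotzky's theorem, which supplies $B$ as it does in \cite{Mukherjee}, and the Margulis lemma, which supplies $\Lambda_d$.

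\subsection*{Organization}
The star is treated in Section~\ref{sec:star} and the covers in Section~\ref{sec:covers}. Sections~\ref{sec:proof} and~\ref{sec:obstruction} prove the two halves of Theorem~\ref{thm:main}. Section~\ref{sec:ratios} contains the consequence for eigenvalue ratios and an example.

\section{The Spectrum of a Star with a Heavy Centre}
\label{sec:star}

Given positive integers $q_0,\dots,q_n$, define quadratic forms on $\R^{n+1}$ by
\[
Q(x)=\sum_{i=1}^n(x_i-x_0)^2,\qquad N(x)=\sum_{i=0}^n q_ix_i^2 .
\]
Let $0=\mu_0<\mu_1\le\dots\le\mu_n$ be the eigenvalues of $Q$ relative to $N$. They form the spectrum of the star with centre $0$, unit edge weights and vertex masses $q_i$.

\begin{lemma}
\label{lem:star}
Let $0=\lambda_0^*<\lambda_1^*\le\dots\le\lambda_n^*$. For a positive integer $s$, put $q_0=s^2$ and $q_i=\lceil s/\lambda_i^*\rceil$ for $i\ge1$. Then $s\mu_k\to\lambda_k^*$ as $s\to\infty$, for $k=0,\dots,n$.
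\end{lemma}

\begin{proof}
In the coordinates $y_i=\sqrt{q_i}\,x_i$ we have $N=\sum y_i^2$ and
\[
sQ=\sum_{i=1}^n\Bigl(\sqrt{s/q_i}\;y_i-s^{-1/2}y_0\Bigr)^2\longrightarrow\sum_{i=1}^n\lambda_i^*y_i^2 .
\]
The ordered eigenvalues of a symmetric matrix depend continuously on its entries.
\end{proof}

\section{Star-Shaped Coverings and Their Discrete Limit}
\label{sec:covers}

Throughout this section $B$ is as in Theorem~\ref{thm:covers}, covers of $B$ carry the lifted metric, and $C$ denotes constants that do not depend on the cover.

\subsection{Pulling back covers of a bouquet}

Let $X$ be the bouquet of two oriented circles $a,b$ of length $1$, with vertex $o$. Since $X$ is a $K(F_2,1)$, some map $f\colon B\to X$ is surjective on fundamental groups. By simplicial approximation we may take $f$ Lipschitz, and we fix it from now on.

A finite cover $p\colon\Gamma\to X$ is a finite directed graph, with edges of length $1$ labelled $a$ or $b$, in which every vertex is the start of one edge and the end of one edge with each label. Its pullback is
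\[
M=\{(\xi,y)\in B\times\Gamma: f(\xi)=p(y)\}.
\]
The first projection $\pi\colon M\to B$ is a finite cover. Denote the second projection by $\Phi\colon M\to\Gamma$. The \emph{cell} of a vertex of $\Gamma$ consists of that vertex and its two outgoing open edges. The cells partition $\Gamma$.

\begin{lemma}
\label{lem:pullback}
Suppose that $\Gamma$ is connected.
\begin{enumerate}
\item[(i)] The preimage under $\Phi$ of each cell has volume $\Vol B$.
\item[(ii)] $M$ is connected, $\Phi$ is $C$-Lipschitz, and $\dist(z,z')\le C\bigl(1+\dist(\Phi z,\Phi z')\bigr)$ for $z,z'\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $p$ sends a cell bijectively onto $X$. So the local isometry $\pi$ sends the preimage of the cell bijectively onto $B$.

(ii) Since $p\Phi=f\pi$, the map $\Phi$ stretches lengths of paths by at most the Lipschitz constant of $f$. The image of $f$ does not lie in an open edge, so we can pick $\xi_0\in f^{-1}(o)$. Fix two piecewise smooth loops at $\xi_0$ whose images under $f$ represent $a$ and $b$. The fibre $\pi^{-1}(\xi_0)$ consists of the points $z_v=(\xi_0,v)$, where $v$ is a vertex of $\Gamma$. If $v\to v'$ is an edge, a lift of one of the two loops joins $z_v$ to $z_{v'}$. Hence $\dist(z_v,z_{v'})\le C\dist(v,v')$ for all vertices $v,v'$. Finally, lifting a shortest path from $\pi(z)$ to $\xi_0$ joins any $z\in M$ to some $z_v$, with $\dist(z,z_v)\le\diam B$ and therefore $\dist(\Phi z,v)\le C$. The triangle inequality finishes the proof.
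\end{proof}

\subsection{Oscillation of eigenfunctions}

\begin{lemma}
\label{lem:osc}
Let $M$ be a connected finite cover of $B$, and let $u$ be an eigenfunction on $M$ with eigenvalue $\lambda\le1$. Then
\[
|u(z)-u(z')|^2\le C\dist(z,z')\int_M|\nabla u|^2\qquad(z,z'\in M).
\]
\end{lemma}

\begin{proof}
Put $w=|\nabla u|^2$. Bochner's formula gives
\[
\tfrac12\operatorname{div}\nabla w=|\nabla^2u|^2-\lambda w+\operatorname{Ric}(\nabla u,\nabla u)\ge-Cw .
\]
Fix $r>0$ smaller than the injectivity radius of $B$. The mean value inequality for non-negative subsolutions \cite[Theorem~9.20]{GT} states that such a $w$ satisfies
\[
w(z)\le C\int_{D(z,r)}w\qquad(z\in M),
\]
where $D(z,r)$ is the ball of radius $r$ about $z$. The constant is uniform because each of these balls is isometric to an $r$-ball in the compact manifold $B$.

Let $\gamma\colon[0,\ell]\to M$ be a minimizing unit-speed geodesic from $z$ to $z'$. Being minimizing, it spends time at most $2r$ in any ball of radius $r$. By Cauchy--Schwarz and Fubini,
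\[
|u(z)-u(z')|^2\le\ell\int_0^\ell w(\gamma(t))\,dt
\le C\ell\int_0^\ell\Bigl(\int_{D(\gamma(t),r)}w\Bigr)dt\le 2rC\ell\int_Mw. \qedhere
\]
\end{proof}

\subsection{Grid clusters and identical corridors}

Fix positive integers $q_0,\dots,q_n$. Let $m>n$ be a large integer, and put
\[
L=m^3,\qquad V=m^4\Vol B.
\]
Constants in $O(\cdot)$ may depend on $B$, $f$, $n$ and the $q_i$, but on nothing else.

For $0\le i\le n$, let $T_i$ be the cover of $X$ with vertex set $(\Z/m^2\Z)\times(\Z/q_im^2\Z)$, with $a$-edges $(j,l)\to(j+1,l)$ and $b$-edges $(j,l)\to(j,l+1)$. It has $q_im^4$ vertices. A \emph{chain} is a directed path of $L$ edges labelled $a$, with a $b$-loop at each of its $L-1$ interior vertices. Start from the disjoint union of the $T_i$, and for each $i=1,\dots,n$ do the following:
\begin{itemize}
\item delete the $a$-edge $(0,i)\to(1,i)$ from both $T_0$ and $T_i$;
\item attach one chain from $(0,i)\in T_0$ to $(1,i)\in T_i$, and one from $(0,i)\in T_i$ to $(1,i)\in T_0$.
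\end{itemize}
The resulting graph $\Gamma_m$ is again a cover of $X$. In each $T_i$, all $b$-edges and the $a$-cycle $\{l=0\}$ survive, so any two vertices of $T_i$ are at distance $O(m^2)$. Thus $\Gamma_m$ is connected and has diameter $O(m^3)$. Let $M_m$ be its pullback.

The \emph{cluster} $U_i\subset M_m$ is the preimage under $\Phi$ of the open $1$-neighbourhood of the vertex set of $T_i$. The clusters are disjoint, and Lemma~\ref{lem:pullback}(ii) gives
\begin{equation}
\label{eq:diam}
\diam U_i=O(m^2),\qquad \diam M_m=O(m^3),
\end{equation}
with distances measured in $M_m$. The set $U_i$ contains the preimages of the cells of the vertices of $T_i$, and only $2n(L-1)$ vertices of $\Gamma_m$ lie in no $T_i$. So Lemma~\ref{lem:pullback}(i) gives
\begin{equation}
\label{eq:vol}
q_iV\le\Vol U_i\le q_iV+O(m^3),\qquad \Vol\Bigl(M_m\setminus\bigcup_iU_i\Bigr)=O(m^3).
\end{equation}

A \emph{corridor} is a set $W=\Phi^{-1}(P)$, where $P$ is one of the $2n$ chains without its two end vertices. Let $h\colon W\to(0,L)$ be the composition of $\Phi$ with the arclength parameter along the $a$-path, extended to be constant on each $b$-loop. The \emph{ends} of $W$ are $\{h<1\}$ and $\{h>L-1\}$. The corridors are disjoint, and together with the clusters they form an open cover of $M_m$. A corridor meets the clusters exactly in its ends, one of which lies in $U_0$ and the other in some $U_i$ with $i\ge1$.

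We have $W=\{(\xi,y)\in B\times P:f(\xi)=p(y)\}$, with the metric pulled back from $B$. This description involves only the labelled graph $P$. Hence \emph{all $2n$ corridors are isometric, by isometries preserving $h$}. Call a locally Lipschitz function on $W$ \emph{admissible} if it is $0$ on $\{h<1\}$ and $1$ on $\{h>L-1\}$. The corridors then have the common conductance
\[
c=c(m)=\inf\Bigl\{\int_W|\nabla\varphi|^2:\varphi\text{ admissible}\Bigr\}.
\]
The substitution $\varphi\mapsto1-\varphi$ shows that the order of the two ends is immaterial. By Lemma~\ref{lem:pullback}, $\Vol W\le L\Vol B$ and $|\nabla h|\le C$. Taking for $\varphi$ the truncation of $(h-1)/(L-2)$ to $[0,1]$, we obtain
\begin{equation}
\label{eq:c}
c=O(m^{-3}).
\end{equation}

\subsection{Spectral reduction: from \texorpdfstring{$M_m$}{Mm} to the star}

\begin{proposition}
\label{prop:reduction}
Let $\mu_0,\dots,\mu_n$ be the eigenvalues of the star with masses $q_0,\dots,q_n$. Then $c>0$, and as $m\to\infty$,
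\[
\mu_k-O(m^{-1/2})\le\frac{V}{2c}\,\lambda_k(M_m)\le\mu_k\qquad(k=0,\dots,n).
\]
\end{proposition}

\begin{proof}
Write $\lambda_k=\lambda_k(M_m)$.

\smallskip
\emph{Step 1: Upper bound.}
Fix an admissible $\varphi$ of finite energy $e=\int_W|\nabla\varphi|^2$, and copy it to every corridor. For $x\in\R^{n+1}$, let $u_x$ equal $x_i$ on $U_i$, and $x_i+(x_j-x_i)\varphi$ on a corridor running from $U_i$ to $U_j$. These definitions agree on overlaps, so $u_x$ is a Lipschitz function on $M_m$. It depends linearly on $x$, and
\[
\int_{M_m}|\nabla u_x|^2=2e\,Q(x),\qquad\int_{M_m}u_x^2\ge V N(x)
\]
by \eqref{eq:vol}. Min-max gives $V\lambda_k\le2e\mu_k$. Taking the infimum over $\varphi$ gives $V\lambda_k\le2c\mu_k$. Since $M_m$ is connected, $\lambda_1>0$, and so $c>0$.

\smallskip
\emph{Step 2: Low eigenfunctions are bounded, and nearly constant on clusters.}
Let $E$ be the span of orthonormal eigenfunctions for $\lambda_0,\dots,\lambda_k$, and let $u\in E$ satisfy $\int u^2=V$. By Step~1 and \eqref{eq:c},
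\[
\int_{M_m}|\nabla u|^2\le V\lambda_k=O(m^{-3}).
\]
In particular $\lambda_k\le1$ for large $m$. Apply Lemma~\ref{lem:osc} to the $k+1$ components of $u$, whose energies add up to that of $u$. This gives
\[
|u(z)-u(z')|^2\le O(m^{-3})\dist(z,z').
\]
Fix points $z_i\in U_i$, independently of $u$, and put $x_i=u(z_i)$. Since $\Vol M_m\ge V$, we have $|u|\le1$ somewhere. So \eqref{eq:diam} yields
\begin{equation}
\label{eq:flat}
\sup_{M_m}|u|=O(1),\qquad \eta:=\max_i\,\sup_{U_i}|u-x_i|=O(m^{-1/2}).
\end{equation}
By \eqref{eq:vol} and \eqref{eq:flat}, $V=\int u^2=VN(x)+O(\eta V)+O(m^3)$. That is,
\begin{equation}
\label{eq:mass}
N(x)=1+O(m^{-1/2}).
\end{equation}

\smallskip
\emph{Step 3: Lower bound.}
Let $W$ be a corridor between $U_0$ and $U_i$, and put $t=|x_i-x_0|$. We claim that
\[
\int_W|\nabla u|^2\ge c\,(t^2-4\eta t).
\]
This is trivial if $t\le2\eta$. Otherwise consider the function $(u-\min(x_0,x_i)-\eta)/(t-2\eta)$. It is at most $0$ on one end of $W$ and at least $1$ on the other, so its truncation to $[0,1]$ has energy at least $c$. Truncation does not increase energy, whence $\int_W|\nabla u|^2\ge c(t-2\eta)^2$, and the claim follows. Summing over the $2n$ corridors and using \eqref{eq:flat}, we get
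\begin{equation}
\label{eq:energy}
V\lambda_k\ge\int_{M_m}|\nabla u|^2\ge2c\,\bigl(Q(x)-O(m^{-1/2})\bigr).
\end{equation}

The errors in \eqref{eq:mass} and \eqref{eq:energy} are uniform in $u$. By \eqref{eq:mass}, the linear map $E\to\R^{n+1}$, $u\mapsto x$, is injective for large $m$. Its image then has dimension $k+1$, so by min-max for the star we can choose $u\in E$ with $\int u^2=V$ and $Q(x)\ge\mu_kN(x)$. For this $u$, \eqref{eq:mass} and \eqref{eq:energy} give $V\lambda_k\ge2c(\mu_k-O(m^{-1/2}))$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
By Lemma~\ref{lem:star}, fix $s$ and $q_0,\dots,q_n$ with $|s\mu_k-\lambda_k^*|<\varepsilon$ for $k=0,\dots,n$. Build $M_m$ from these masses, and let $g_m$ be the lifted metric multiplied by $2c/(sV)$. By Proposition~\ref{prop:reduction},
\[
\lambda_k(M_m,g_m)=\frac{sV}{2c}\,\lambda_k(M_m)\longrightarrow s\mu_k\qquad(m\to\infty).
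\]
So \eqref{eq:goal} holds for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We need a closed connected hyperbolic $d$-manifold $B$ whose fundamental group surjects onto $F_2$. For $d=2$, take an orientable surface of genus two. For $d\ge3$, we use Lubotzky's theorem \cite{Lubotzky1996}: every standard arithmetic lattice in $\mathrm{SO}(d,1)$ has a finite-index subgroup that maps onto a non-abelian free group. Apply it to the cocompact lattice defined by the form $t_1^2+\dots+t_d^2-\sqrt2\,t_0^2$ over $\Z[\sqrt2]$. By Selberg's lemma we may pass to a torsion-free subgroup of finite index in the identity component. Its image is still free and non-abelian, hence maps onto $F_2$. Let $B$ be the quotient of $\mathbb H^d$ by this subgroup.

Rescaled covers of $B$ have constant negative curvature, so Theorem~\ref{thm:covers} gives \eqref{eq:goal}. The bound $\lambda_1\le\Lambda_d|\kappa|$ is Proposition~\ref{prop:obstruction} below. Along an approximating sequence it gives $|\kappa|\ge\lambda_1/\Lambda_d\to\lambda_1^*/\Lambda_d$, which proves the remaining assertions.
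\end{proof}

\section{The Obstruction at Bounded Curvature}
\label{sec:obstruction}

The following standard argument covers all $d\ge2$ and needs no orientability.

\begin{proposition}
\label{prop:obstruction}
There is $\Lambda_d>0$ such that $\lambda_1(M,g)\le\Lambda_d|\kappa|$ whenever $(M,g)$ is a closed $d$-manifold of constant curvature $\kappa<0$.
\end{proposition}

\begin{proof}
We may assume that $M$ is connected, since otherwise $\lambda_1=0$. After rescaling, $M=\mathbb H^d/G$. For closed manifolds the Margulis lemma \cite[Chapter~D]{BP} reads as follows: there is $r_d>0$, depending only on $d$, such that for each $z\in\mathbb H^d$ the elements of $G$ that move $z$ by less than $2r_d$ generate a trivial or infinite cyclic group $G_z$.

Suppose that no $G_z$ is trivial. Then the axis of $G_z$ is locally constant in $z$, hence constant, hence $G$-invariant. The distance to this axis descends to an unbounded continuous function on the compact manifold $M$, which is impossible.

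So some $G_z$ is trivial, and a hyperbolic ball of radius $r_d$ embeds in $M$. Extend its first two Dirichlet eigenfunctions by zero. By min-max, $\lambda_1(M)$ is at most the second Dirichlet eigenvalue of this ball, which we take as $\Lambda_d$.
\end{proof}

\section{Eigenvalue Ratios and a Concrete Example}
\label{sec:ratios}

Ratios of eigenvalues do not change under rescaling. Theorem~\ref{thm:covers} therefore gives the corollary on ratios in \cite[Section~7]{Mukherjee}, now among the covers of a single manifold.

\begin{corollary}
For each $d\ge2$ there is a closed $d$-manifold $B$ of curvature $-1$ such that the vectors $(\lambda_2/\lambda_1,\dots,\lambda_n/\lambda_1)$ of its connected finite covers are dense in $\{1\le\rho_2\le\dots\le\rho_n\}$, for every $n\ge2$.
\end{corollary}

As an example, take the list $\{0,1,3\}$, which is treated for surfaces in \cite[Section~8]{Mukherjee}. The star with $q_0=q_1=q_2=1$ has exactly this spectrum, with eigenvectors $(1,1,1)$, $(0,1,-1)$ and $(-2,1,1)$. The graph $\Gamma_m$ consists of three $m^2\times m^2$ grids joined by four chains, so $M_m\to B$ has degree $3m^4+4(m^3-1)$. In every dimension, Proposition~\ref{prop:reduction} gives
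\[
\frac{\lambda_2(M_m)}{\lambda_1(M_m)}=3+O(m^{-1/2}).
\]
After the metric is multiplied by $\lambda_1(M_m)$, the spectrum begins with $0$, $1$, $3+O(m^{-1/2})$.

\end{document}
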